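# A RESAMPLING PROOF OF STOCHASTIC DOMINATION FOR A HIDDEN MARKOV CHAIN, WITH APPLICATIONS TO THE CONTACT PROCESS IN A RANDOMLY EVOLVING ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

Consider arrivals whose rate is switched between two values by a Markovian background. Broman found the densest Poisson process that can be coupled inside such a process, by first solving a discrete problem and then passing to a limit. We give a short direct proof. A copy of the background is resampled by one coin toss after each of its arrivals. This can only lower the copy, and for the right coin a one-step induction shows that its arrivals are independent. The same lemma gives the optimal constant in discrete and in continuous time. We also recover Broman's theorem on survival and extinction of the contact process in a randomly evolving environment, with explicit bounds on the critical values.

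**1. Introduction.** We begin with the two domination theorems, first in discrete and then in continuous time, and explain how our proof is related to earlier work. The application to the contact process in a randomly evolving environment (CPREE) is described in Section 1.1.

Write $\mathrm{Ber}(r)$ for the law on $\{0,1\}$ with mean $r$, and $\pi_r$ for the corresponding product measure. For laws $\mu,\mu'$ of $\{0,1\}$-valued sequences, $\mu\preceq\mu'$ means that there is a coupling in which the first sequence lies below the second in every coordinate. Put

$$p_{\max,\mu}:=\sup\{r:\pi_r\preceq\mu\},\qquad p_{\min,\mu}:=\inf\{r:\mu\preceq\pi_r\}.$$

Let $p,\gamma\in[0,1]$ and $0\le\alpha_0\le\alpha_1\le1$. The background $\{B_n\}_{n\ge1}$ starts from $\mathrm{Ber}(p)$. At each later time it is, with probability $\gamma$, *updated*, that is, replaced by an independent $\mathrm{Ber}(p)$ variable. Otherwise it keeps its value. Given the background, the variables $X_n$ are independent with laws $\mathrm{Ber}(\alpha_{B_n})$. Let $\mu$ be the law of $\{X_n\}_{n\ge1}$, and set

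$$C=(1-\alpha_0-\alpha_1)-\gamma\bigl(1-\alpha_0-(1-p)(\alpha_1-\alpha_0)\bigr),$$

$$D=\alpha_0\alpha_1+\gamma\bigl(\alpha_1(1-\alpha_0)-(1-p)(\alpha_1-\alpha_0)\bigr).$$

Let $C',D'$ be the same expressions with $(1-\alpha_1,1-\alpha_0,1-p)$ in place of $(\alpha_0,\alpha_1,p)$. The following is Theorem 1.3 of Broman [2].

THEOREM 1.1. *If $p<1$, then*

$$p_{\max,\mu}=\tfrac12\Bigl(1-C-\sqrt{(1-C)^2-4D}\Bigr).$$

*If $p>0$, then*

$$p_{\min,\mu}=\tfrac12\Bigl(1+C'+\sqrt{(1-C')^2-4D'}\Bigr).$$

In continuous time, let $\gamma>0$, $p\in[0,1]$ and $0\le\alpha_0\le\alpha_1<\infty$. The background $\{B_t\}_{t\ge0}$ starts from $\mathrm{Ber}(p)$ and is updated at rate $\gamma$. Given the background, arrivals form a Poisson process with intensity $\alpha_{B_t}$. Let $X_t$ count the arrivals in $[0,t]$, and let $\mu$ now be the law of $\{X_t\}_{t\ge0}$.

One point process dominates another if they can be coupled so that the first contains every point of the second. Let $\lambda_{\max,\mu}$ be the largest rate of a Poisson process dominated by $\mu$, and $\lambda_{\min,\mu}$ the smallest rate of a Poisson process dominating $\mu$. Define

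$$\bar\lambda(\alpha_0,\alpha_1,\gamma,p):=\tfrac12\Bigl(\alpha_0+\alpha_1+\gamma-\sqrt{(\alpha_1-\alpha_0-\gamma)^2+4\gamma(1-p)(\alpha_1-\alpha_0)}\Bigr).$$

Our main purpose is to give a simple proof of the central result of [2], which is Theorem 1.4 there.

THEOREM 1.2. *If $p<1$, then $\lambda_{\max,\mu}=\bar\lambda(\alpha_0,\alpha_1,\gamma,p)$. If $p>0$, then $\lambda_{\min,\mu}=\alpha_1$.*

REMARKS.

- For $p\in\{0,1\}$ the background is constant, so that $p_{\max,\mu}=p_{\min,\mu}=\alpha_p$ and $\lambda_{\max,\mu}=\lambda_{\min,\mu}=\alpha_p$. This settles the cases left out above. They have to be left out of the formulas, although the statements in [2] do not always do so. For instance, $\bar\lambda=\min(\alpha_1,\alpha_0+\gamma)$ at $p=1$, and this can be less than $\alpha_1$.
- The coupling is easy to describe. Set aside the Poisson process of rate $\alpha_0$ that is always present, and go through the remaining arrivals in order. Each time one is kept, toss a coin, and with probability $1-q$ discard all arrivals until the next update. For $q=(\bar\lambda-\alpha_0)/(\alpha_1-\alpha_0)$, and with a suitable toss at time $0$, the arrivals that are kept are exactly Poisson.

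The proof in [2] applies a criterion of Liggett and Steif [9] for monotone measures, derives a recursion for $\mathbb P(X_n=1\mid X_1=\cdots=X_{n-1}=0)$, and reaches continuous time by weak convergence of couplings in Skorokhod space. Optimality is obtained from finite-time estimates, which we do not need and do not reprove. The theorem has since been applied in, for instance, [1, 11] and [14]. We know of no other published proof.

Two other routes are suggested by the point process literature. For $\alpha_0=0$ the arrivals form a renewal process with hyperexponential gaps (Kuczura [7]), and one could compute the gap law and bound its hazard rate. One could also bound the intensity of $X$ in its own filtration through the filtering equation, and then apply a thinning theorem such as that of Rolski and Szekli [12]. The proof below needs no gap law, filter, differential equation or limit of processes. Its only outside ingredient is the *coloring theorem* ([6], Section 5.1): if the points of a Poisson process of rate $r$ receive i.i.d. colors, independently of their positions, then the color classes are independent Poisson processes, with rates $r$ times the probabilities of the colors.

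Two familiar ideas lie behind the argument. The law of our coin is a quasi-stationary distribution in the sense of Darroch and Seneta [3], and restarting a killed chain from such a law is the basis of the renewal approach of Ferrari, Kesten, Martínez and Picco [4]. Lowering a process by independent coins in order to control its conditional laws goes back at least to Liggett, Schonmann and Stacey [10]. What we use here is that the restart is itself a lowering, because it always takes place in the top state.

### 1.1. *Models.*

1.1.1. *The contact process.* Let $G=(S,E)$ be a connected graph with maximal degree $\Delta_G<\infty$. In the contact process $\Psi^{\lambda,A}_\delta$, the sites of $A\subset S$ are infected at time $0$, and each infected site infects each neighbor at rate $\lambda$ and recovers at rate $\delta$.

Fix $s\in S$ and take $A=\{s\}$. The process *survives* if, with positive probability, some site is infected at all times, and otherwise it *dies out*. It *survives strongly* if, with positive probability, $s$ is infected at arbitrarily large times. Survival that is not strong is *weak*. For $\lambda=1$, let $\delta_{c1}\le\delta_{c2}$ be the suprema of the $\delta$ giving strong survival and survival, respectively. By a change of time scale, the behavior for general $\lambda>0$ depends only on $\delta/\lambda$. See [8] for background.

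1.1.2. *CPREE.* Let $0\le\delta_0<\delta_1<\infty$. Every site $x$ carries an independent copy $\{B_t(x)\}_{t\ge0}$ of the continuous time background. Infection passes to each neighbor at rate $1$, and $x$ recovers at rate $\delta_{B_t(x)}$. The law of the infection started from $A$ is denoted by $\Psi^{\gamma,p,A}_{\delta_0,\delta_1}$. We add the subscript $B_0(A)\equiv0$ when the background is started in state $0$ on $A$. Between such laws, $\preceq$ means that the infected sets can be coupled to be ordered at all times. The model was introduced in [2] and studied further on $\mathbb Z^d$ in [13].

The next result gives explicit forms of the comparisons in Theorems 1.6 and 1.7 of [2].

THEOREM 1.3. *Let $A\subset S$ be finite, and write $\bar\lambda=\bar\lambda(\delta_0,\delta_1,\gamma,p)$. Then*

$$\Psi^{\gamma,p,A}_{\delta_0,\delta_1}\preceq\Psi^{1,A}_{\bar\lambda}.\tag{1}$$

*If $\gamma\ge\Delta_G$ and $0<p<1$, then also*

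$$\Psi^{1-\sqrt p,\,A}_{\delta_0+\gamma\sqrt p}\preceq\Psi^{\gamma,p,A}_{\delta_0,\delta_1,B_0(A)\equiv0}.\tag{2}$$

From this we obtain all six assertions of Theorem 1.8 of [2].

THEOREM 1.4. *Consider $\Psi^{\gamma,p,\{s\}}_{\delta_0,\delta_1}$.*

1. *There are $0\le p_{c1}\le p_{c2}\le1$ such that the process survives for $p<p_{c2}$ and dies out for $p>p_{c2}$, while it survives strongly for $p<p_{c1}$ and does not for $p>p_{c1}$.*
2. *If $\delta_0>\delta_{c1}$, no $p$ gives strong survival. If $\delta_1<\delta_{c2}$, every $p$ gives survival.*
3. *Let $i\in\{1,2\}$, suppose that $\delta_0<\delta_{ci}<\delta_1$, and put $y=\delta_{ci}-\delta_0$. Then*

$$p_{ci}\le1-\Bigl(1-\frac y{\delta_1-\delta_0}\Bigr)\Bigl(1-\frac y\gamma\Bigr)<1\qquad\text{if }\gamma>y,$$

$$p_{ci}\ge\Bigl(\frac y{\delta_{ci}+\gamma}\Bigr)^2>0\qquad\text{if }\gamma\ge\Delta_G.$$

Section 2 contains the resampling lemma. Theorems 1.1 and 1.2 are deduced from it in Sections 3 and 4, neither of which uses the other. Theorems 1.3 and 1.4 are proved in Section 5, and Section 6 lists two questions.

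**2. The resampling lemma.** A *step* is a pair $(U,W)$ with $U\in\{0,1,*\}$ and $W\in\{0,1\}$. It acts on a state in $\{0,1\}$ by setting it equal to $U$, or by leaving it alone if $U=*$. The step is a *hit* if $W=1$ and the new state is $1$. For a given step, both the new state and the indicator of a hit are nondecreasing functions of the old state.

Apply a sequence of i.i.d. steps to an independent initial state $b_0$. Let $b_n$ be the state after step $n$, and let $H_n$ indicate that this step is a hit. We write $\mathbb P_r$ when $b_0\sim\mathrm{Ber}(r)$.

LEMMA 2.1. *Let $0\le q\le p\le1$, put $\theta=\mathbb P_q(H_1=1)$, and suppose that*

$$\mathbb P_q(b_1=1,\ H_1=0)=q(1-\theta).\tag{3}$$

*Then under $\mathbb P_p$ one can construct, with the help of independent coins, i.i.d. $\mathrm{Ber}(\theta)$ variables $H'_n\le H_n$. Moreover,*

$$\mathbb P_p(H_1=\cdots=H_n=0)\ge(1-p)(1-\theta)^n.\tag{4}$$

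PROOF. Choose $b'_0\le b_0$ with law $\mathrm{Ber}(q)$. Run a second chain $b'$ with the same steps, with one modification: *whenever it has a hit, replace its state by a fresh $\mathrm{Ber}(q)$ coin.* Let $H'_n$ indicate its hits, and let $b'_n$ be its state after step $n$ and any replacement. The state that is replaced is always $1$, so a replacement cannot raise it. Hence $b'_n\le b_n$ and $H'_n\le H_n$ for all $n$.

Suppose that $b'_{n-1}$ has law $\mathrm{Ber}(q)$ given $H'_1,\dots,H'_{n-1}$, as it does for $n=1$. Given these variables, $H'_n=1$ with probability $\theta$. If $H'_n=0$, then $b'_n$ has conditional law $\mathrm{Ber}(q)$ by (3). If $H'_n=1$, it has the same law because of the coin. By induction, the $H'_n$ are i.i.d. $\mathrm{Ber}(\theta)$.

No replacement occurs before the first hit, so $\mathbb P_q(H_1=\cdots=H_n=0)=(1-\theta)^n$. By monotonicity, this probability is at least as large when the initial state is $0$. Since $\mathbb P_p(b_0=0)=1-p$, we get (4). $\square$

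**3. Domination in discrete time.** Here a step consists of a possible update followed by a possible arrival.

PROOF OF THEOREM 1.1. Let $p<1$. Put $d=\alpha_1-\alpha_0$ and $a=d/(1-\alpha_0)$, with $a=0$ if $\alpha_0=1$. Let $U$ equal $1,0,*$ with probabilities $\gamma p,\gamma(1-p),1-\gamma$, and let $W\sim\mathrm{Ber}(a)$ be independent of $U$. Under $\mathbb P_p$ we may take $B_n=b_n$ and

$$X_n=\max(Z_n,H_n),$$

where $\{Z_n\}\sim\pi_{\alpha_0}$ is independent of everything else.

With $m=\gamma p+(1-\gamma)q$ we have $\theta=am$, and (3) reads

$$(1-a)m=q(1-am).\tag{5}$$

The left side minus the right side is nonnegative at $q=0$ and equals $-ap(1-p)$ at $q=p$. So (5) has a solution $q\in[0,p]$, and Lemma 2.1 applies.

Put $\rho=\alpha_0+(1-\alpha_0)\theta$. The variables $\max(Z_n,H'_n)\le X_n$ are i.i.d. $\mathrm{Ber}(\rho)$, so $\pi_\rho\preceq\mu$. Conversely, if $\pi_r\preceq\mu$, then by (4)

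$$(1-r)^n\ge\mathbb P(X_1=\cdots=X_n=0)\ge(1-p)(1-\rho)^n$$

for every $n$, and so $r\le\rho$. Thus $p_{\max,\mu}=\rho$.

It remains to express $\rho$ through $C$ and $D$. Multiplying (5) by $a(1-\gamma)$ gives $(1-\gamma)(1-a)\theta=(\theta-a\gamma p)(1-\theta)$. Hence $\theta$ is a root of

$$h(x)=x^2-\bigl(a+\gamma-a\gamma(1-p)\bigr)x+a\gamma p.$$

It is the smaller root. Indeed, if $a>0$, then $\theta\le ap<a$ and $h(a)=-a\gamma(1-a)(1-p)\le0$, while if $a=0$, the roots are $\theta=0$ and $\gamma$. The map $x\mapsto\alpha_0+(1-\alpha_0)x$ sends the two roots to numbers with sum

$$2\alpha_0+d+\gamma\bigl(1-\alpha_0-(1-p)d\bigr)=1-C$$

and product

$$\alpha_0\alpha_1+\gamma\bigl(\alpha_0(1-\alpha_0)+d(p-\alpha_0)\bigr)=D.$$

Therefore $\rho$ is the smaller root of $z^2-(1-C)z+D$, as claimed. The formula for $p_{\min,\mu}$ follows by applying this result to $\{1-X_n\}$, whose background is $\{1-B_n\}$. $\square$

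**4. Domination in continuous time.** Here a step is either an update or a possible arrival, and the steps are taken at the times of one Poisson process.

PROOF OF THEOREM 1.2. Put $a=\alpha_1-\alpha_0$. We may assume that $a>0$, since otherwise $X$ is Poisson with rate $\alpha_0=\bar\lambda$. At the times of a Poisson process $\{N_t\}_{t\ge0}$ of rate $a+\gamma$, apply i.i.d. steps, independent of $N$, equal to

$$(1,0),\quad(0,0),\quad(*,1)\qquad\text{with probabilities}\qquad\frac{\gamma p}{a+\gamma},\quad\frac{\gamma(1-p)}{a+\gamma},\quad\frac a{a+\gamma}.$$

Under $\mathbb P_p$, the process $B_t=b_{N_t}$ is the background, and hits occur at rate $aB_t$. So we may take the arrivals of $X$ to be the times of the hits together with an independent Poisson process $Z$ of rate $\alpha_0$.

Let $p<1$. We have $\theta=aq/(a+\gamma)$, and the event in (3) occurs exactly when the step is $(1,0)$. Thus (3) says that $\gamma p=q(a+\gamma-aq)$, or equivalently that $aq$ is a root of

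$$g(x)=x^2-(a+\gamma)x+a\gamma p.\tag{6}$$

The smaller root of $g$ is $\bar\lambda-\alpha_0$. It lies in $[0,ap]$, because both roots are nonnegative and $g(ap)=-a^2p(1-p)\le0$. Hence Lemma 2.1 applies with $q=(\bar\lambda-\alpha_0)/a$.

The variables $H'_n$ are i.i.d. and independent of $N$ and $Z$. By the coloring theorem, the times of the steps with $H'_n=1$ form a Poisson process of rate $(a+\gamma)\theta=\bar\lambda-\alpha_0$. Adding $Z$, we obtain a Poisson process of rate $\bar\lambda$ contained in $X$.

Conversely, if $X$ contains a Poisson process of rate $\lambda$, then by (4)

$$e^{-\lambda t}\ge\mathbb P(X_t=0)\ge e^{-\alpha_0t}(1-p)\,\mathbb E\bigl[(1-\theta)^{N_t}\bigr]=(1-p)e^{-\bar\lambda t}$$

for all $t$. This forces $\lambda\le\bar\lambda$, and so $\lambda_{\max,\mu}=\bar\lambda$.

Now let $p>0$. The points of $Z$ and the times of the steps $(*,1)$ form a Poisson process of rate $\alpha_1$ containing $X$. On the other hand, $B\equiv1$ on $[0,1]$ with probability at least $pe^{-\gamma}$. So if $X$ is contained in a Poisson process of rate $\lambda$, then

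$$pe^{-\gamma}e^{\alpha_1(z-1)}\le\mathbb E\bigl[z^{X_1}\bigr]\le e^{\lambda(z-1)}\qquad\text{for all }z\ge1.$$

Letting $z\to\infty$ gives $\lambda\ge\alpha_1$. $\square$

**5. Results for the CPREE.** We use the graphical representation of Harris [5]. Each directed edge carries arrows at rate $1$. Each site carries *basic* recovery marks at rate $\delta_0$ and *extra* marks at rate $\delta_1-\delta_0$, and an extra mark counts only if the background at that site is in state $1$. All these Poisson processes are independent of one another and of the background.

A site $x$ is infected at time $t$ if there is a path from $A\times\{0\}$ to $(x,t)$ that moves forward in time, follows arrows and meets no mark that counts. In particular, raising the background can only shrink the infected set.

For (2), we look for a contact process that occupies a site only while its background is $0$. As in [2], we delete some incoming arrows and add some recovery marks. Both are chosen by looking at the same background, and they must nevertheless be independent. The next lemma arranges this by an induction like that of Lemma 2.1.

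LEMMA 5.1. *Let $0<p<1$ and $\varepsilon=\sqrt p$. Consider one background process, started either from $0$ or from $\mathrm{Ber}(\varepsilon)$, and an independent Poisson process of rate $\gamma$, whose points we call rings. With the help of independent coins one can choose a set $I$ of rings and a set $R$ of times such that:*

1. *$I$ and $R$ are independent Poisson processes with rates $\gamma(1-\varepsilon)$ and $\gamma\varepsilon$;*
2. *if $t\in I$ and $[t,u]\cap R=\varnothing$, then $B\equiv0$ on $[t,u]$. For the process started from $0$, this also holds with $t=0$.*

PROOF. Rings and updates together form a Poisson process of rate $2\gamma$. Its points are, independently, rings, updates to $1$ and updates to $0$, with probabilities $1/2$, $\varepsilon^2/2$ and $(1-\varepsilon^2)/2$. We color them in order with $I$, $R$ or blank. A point colored $I$ makes the status *safe*, a point colored $R$ makes it *unsafe*, and a blank point does not change it. The initial status is safe for the start from $0$, and unsafe for the start from $\mathrm{Ber}(\varepsilon)$. The rules are as follows.

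- When the status is safe, color a ring $I$ with probability $1-\varepsilon$, color an update to $1$ with $R$, and color an update to $0$ with $R$ with probability $\varepsilon/(1+\varepsilon)$.
- When the status is unsafe, color a ring $I$ if it finds $B=0$. Color any other point $R$ with probability $\varepsilon/(1+\varepsilon)$.

All remaining points are blank. These rules ensure that $B=0$ whenever the status is safe, which proves assertion 2.

We claim that, given the colors so far, $B$ has law $\mathrm{Ber}(\varepsilon)$ if the status is unsafe. This is true initially. Assume that it holds before a given point, and condition on the earlier colors.

If the status is safe, the point gets color $I$ with probability $(1-\varepsilon)/2$ and color $R$ with probability

$$\frac{\varepsilon^2}2+\frac{1-\varepsilon^2}2\cdot\frac\varepsilon{1+\varepsilon}=\frac\varepsilon2.$$

Given the color $R$, the new state is $1$ with probability $(\varepsilon^2/2)/(\varepsilon/2)=\varepsilon$.

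If the status is unsafe, the point again gets color $I$ with probability $(1-\varepsilon)/2$. Given that it does not, the new state is $1$ with probability

$$\frac{\varepsilon/2+\varepsilon^2/2}{(1+\varepsilon)/2}=\varepsilon.$$

The coin that decides between $R$ and blank does not affect this conditional law, and the color $R$ has probability $\frac{1+\varepsilon}2\cdot\frac\varepsilon{1+\varepsilon}=\frac\varepsilon2$.

This proves the claim by induction, and shows that the colors are i.i.d. They are also independent of the positions of the points, so the coloring theorem gives assertion 1. $\square$

PROOF OF THEOREM 1.3. At each site, the marks that count form a copy of the process $X$ of Theorem 1.2 with rates $\delta_0,\delta_1$. These copies are independent of one another and of the arrows. Each contains a Poisson process of rate $\bar\lambda$ (for $p=1$, because $\bar\lambda\le\delta_1$). Deleting all other marks gives (1).

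For (2), put $\varepsilon=\sqrt p$. Since $\varepsilon\ge p$ and raising the background shrinks the infection, we may start the background from $\mathrm{Ber}(\varepsilon)$ outside $A$. Generate the arrows into a site $x$ from rings of rate $\gamma$, by letting each ring independently be an arrow from any given neighbor with probability $1/\gamma$, and no arrow with the remaining probability. This is possible because $\gamma\ge\Delta_G$.

Apply Lemma 5.1 independently at every site $x$, without looking at which arrows the rings represent, to obtain $I(x)$ and $R(x)$. Keep only the arrows into $x$ that occur at times in $I(x)$, and take as recovery marks at $x$ the basic marks together with $R(x)$. By assertion 1 and the coloring theorem, this is the graphical representation of $\Psi^{1-\varepsilon,A}_{\delta_0+\gamma\varepsilon}$.

Consider an infection path in this representation. Each of its stays at a site $x$ begins at a time in $I(x)$, or at time $0$ with $x\in A$, and avoids $R(x)$. By assertion 2, the background at $x$ is $0$ throughout the stay, so no extra mark counts there. The path is therefore also an infection path for the CPREE. $\square$

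PROOF OF THEOREM 1.4. Attach independent uniform variables to the initial states and to the updates, and let each produce the value $1$ when it is less than $p$. The background is then nondecreasing in $p$, so the infected set is nonincreasing in $p$. This proves part 1. Counting all of the extra marks, or none, gives

$$\Psi^{1,\{s\}}_{\delta_1}\preceq\Psi^{\gamma,p,\{s\}}_{\delta_0,\delta_1}\preceq\Psi^{1,\{s\}}_{\delta_0},$$

and part 2 follows.

For part 3, put $a=\delta_1-\delta_0$. Suppose first that $\gamma>y$ and

$$p>1-\Bigl(1-\frac ya\Bigr)\Bigl(1-\frac y\gamma\Bigr)=\frac{y(a+\gamma-y)}{a\gamma}.$$

With $g$ as in (6), we then have $g(y)>0$ and $y<(a+\gamma)/2$. So $y$ is less than the smaller root $\bar\lambda-\delta_0$ of $g$, that is, $\bar\lambda>\delta_{ci}$. By (1), the CPREE does not survive strongly if $i=1$, and dies out if $i=2$. This is the upper bound.

Suppose next that $\gamma\ge\Delta_G$ and $0<\sqrt p<y/(\delta_{ci}+\gamma)$. Then

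$$\frac{\delta_0+\gamma\sqrt p}{1-\sqrt p}<\delta_{ci},$$

so the contact process in (2), with $A=\{s\}$, survives strongly if $i=1$ and survives if $i=2$. Since $B_0(s)=0$ with probability $1-p>0$, the same holds for the CPREE. This is the lower bound. $\square$

**6. Open questions.** The arguments above leave two points unsettled.

1. The comparison (2) loses a term of order $\sqrt p$ in both rates. What is the smallest possible loss, for fixed $\delta_1$ and $\gamma$?
2. The conditions on $\gamma$ in Theorem 1.4 are those of [2], where it is suggested that they may be unnecessary for $0<p_{ci}<1$. Can they be removed on every graph of bounded degree?
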